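\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Recovering a form from its Hessian]{The Hessian determines a general ternary form: a proof by tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and Ottaviani proved that a general ternary form of degree $d\ge 4$, $d\neq 5$, is determined up to a scalar by its Hessian. We give a short proof, uniform for all $d\ge 4$, by recovering the form from a tangent space to the image of the Hessian map. With one more lemma the argument applies to any larger number of variables.
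\end{abstract}

\maketitle

\section{Introduction}

Let $S_k$ be the space of complex forms of degree $k$ in $x_0,\ldots,x_r$. The determinant $\Hess(f)=\det(\partial_i\partial_jf)$ defines the \emph{Hessian map}
$$h_{d,r}\colon \PP(S_d)\dashrightarrow \PP(S_{(r+1)(d-2)}).$$
In \cite{CO1} Ciliberto and Ottaviani conjectured that $h_{d,r}$ is birational onto its image for $r\ge2$ and $d\ge3$, with the exception of $h_{3,2}$, which has degree $3$. They settled the case of cubic surfaces. Plane quartics were treated by Dimca and Sticlaru \cite{DS}, and the main theorem of \cite{CO2} covers $r=2$ and all $d\ge 4$, $d\ne5$. We give a new proof of that theorem, which includes the quintics.

\begin{theorem}\label{thm:ternary}
For every $d\ge4$, the map $h_{d,2}$ is birational onto its image.
\end{theorem}

The proof in \cite{CO2} determines a special fibre of the closure of the graph of $h_{d,2}$. It requires the representation theory of the orthogonal group and of a parabolic subgroup, a case analysis of the limits of Hessians at points of indeterminacy, and a computer calculation, due to Caro and Duque-Rosero, of the integral points of two elliptic curves.

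We look instead at a general fibre, so that the indeterminacy locus plays no role. If $f$ is general, then $\Hess(f)$ determines the image $T_f$ of the differential of $\Hess$ at $f$, because $T_f$ is the tangent space to the variety of all Hessians. This differential is a second order differential operator, whose coefficients are the cofactors of the Hessian matrix of $f$. We show that, up to a scalar, it is the only divergence free operator of its type with values in $T_f$, and this recovers $f$. The uniqueness is a rank condition on a system of \emph{linear} equations, so it may be checked on a single limit of the spaces $T_f$. We check it by hand, letting $f$ tend to the Fermat form.

The same argument, with one further lemma, proves the conjecture in all degrees other than three. It does not apply to cubics.

\begin{theorem}\label{thm:all}
For every $r\ge 2$ and $d\ge4$, the map $h_{d,r}$ is birational onto its image.
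\end{theorem}

Section \ref{sec:criterion} contains a criterion for birationality, Theorem \ref{thm:criterion}. In Section \ref{sec:fermat} we make the computation at the Fermat form and prove Theorem \ref{thm:ternary}. Section \ref{sec:more} is needed only for Theorem \ref{thm:all}.

The idea of proving generic injectivity by recovering a point from the differential of the map comes from the generic Torelli problem; see Carlson and Griffiths \cite{CG}, Donagi \cite{Don}, and \cite{CDT}. Our degeneration runs through sums of $r+2$ powers of linear forms, at which the differential of $h_{d,r}$ was shown to be injective in \cite{CO1}. The differential at the Fermat form itself was studied by Ballico and Ventura \cite{BV}. For an approach to ternary forms through the polar map see \cite{Beo}, and for recent work on cubics see \cite{Bri}. No result of these papers is used below.

\section{The Hessian map and the tangent spaces to its image}\label{sec:criterion}

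Throughout the paper $r\ge2$ and $d\ge4$, and we set
$$e=d-2\ge2,\qquad N=\dim S_d.$$
For Theorem \ref{thm:ternary} the reader may take $r=2$ everywhere.

A symmetric matrix $B=(b_{ij})_{0\le i,j\le r}$ with entries in $S_{re}$ defines a linear map
$$L_B\colon S_d\to S_{(r+1)e},\qquad L_B(g)=\sum_{i,j}b_{ij}\,\partial_i\partial_jg.$$
We say that $B$ is \emph{divergence free} if $\sum_j\partial_jb_{ij}=0$ for every $i$.

For $f\in S_d$ let $M(f)=(\partial_i\partial_jf)$, and let $A(f)$ be the cofactor matrix of $M(f)$. By the formula for the derivative of a determinant, the differential at $f$ of the polynomial map $\Hess\colon S_d\to S_{(r+1)e}$ is $L_{A(f)}$. We denote its image by
$$T_f=L_{A(f)}(S_d).$$
The matrix $A(f)$ is divergence free. This is Piola's classical identity. For $r=2$ it holds because each row of $A(f)$ is the cross product of two gradients. For any $r$, the identity for the $i$-th row says that the differential form $\bigwedge_{k\ne i}\mathrm{d}(\partial_kf)$ is closed.

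\begin{definition}
For a subspace $T\subseteq S_{(r+1)e}$, let $D(T)$ be the vector space of divergence free symmetric matrices $B$, with entries in $S_{re}$, such that $L_B(S_d)\subseteq T$.
\end{definition}

Thus $A(f)\in D(T)$ whenever $T_f\subseteq T$. Given forms $f_t\in S_d$, for $t\in\CC\setminus\{0\}$, we write $\lim T_{f_t}$ for the vector space of all Euclidean limits $\lim_{t\to0}v_t$ with $v_t\in T_{f_t}$.

\begin{theorem}\label{thm:criterion}
Suppose that there are forms $f_t\in S_d$ and a subspace $E\subseteq\lim T_{f_t}$ with $\dim E=N$ and $\dim D(E)\le1$. Then $h_{d,r}$ is birational onto its image.
\end{theorem}

\begin{proof}
Let $\GG$ be the Grassmannian of $N$-dimensional subspaces of $S_{(r+1)e}$. The space $D(T)$ is the kernel of the linear map sending a divergence free symmetric matrix $B$ to the class of $L_B$ in $\operatorname{Hom}(S_d,S_{(r+1)e}/T)$. As $T$ varies, these maps form a morphism of vector bundles on $\GG$. Hence
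$$U=\{T\in\GG : \dim D(T)\le1\}$$
is Zariski open, and it contains $E$.

Write the vectors of a basis of $E$ as limits of vectors of $T_{f_t}$. For small $t$ the latter are independent, so they are a basis of $T_{f_t}$, since $\dim T_{f_t}\le N$. Thus $T_{f_t}$ tends to $E$ in $\GG$, and lies in $U$ for small $t$. The Zariski open set of forms $f$ with $\dim T_f=N$ and $T_f\in U$ is therefore nonempty.

Let $Y\subseteq S_{(r+1)e}$ be the closure of the image of $\Hess$. Let $f$ be general and set $y=\Hess(f)$. Then $y\neq0$ and $\dim D(T_f)\le1$. Moreover, by generic smoothness \cite[III, 10.4 and 10.5]{Har}, $T_f$ is the whole tangent space to $Y$ at $y$.

Suppose that $h_{d,r}([g])=h_{d,r}([f])$, and rescale $g$ so that $\Hess(g)=y$. The differential of $\Hess$ at $g$ takes values in the tangent space to $Y$ at $y$, that is, $T_g\subseteq T_f$. So $A(f)$ and $A(g)$ are nonzero elements of $D(T_f)$, and $A(f)=\lambda A(g)$ for some $\lambda\in\CC^*$. Inverting these matrices over the field of rational functions, we get
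$$M(g)=y\,A(g)^{-1}=\lambda\, y\,A(f)^{-1}=\lambda M(f),$$
and Euler's formula gives $g=\lambda f$. Hence $h_{d,r}$ is generically injective. In characteristic zero this means that it is birational onto its image.
\end{proof}

\section{The limit of the tangent spaces at the Fermat form}\label{sec:fermat}

For $a\in\CC^{r+1}$ let $F_a=\frac1{d(d-1)}\sum_ia_ix_i^d$, and let $F=F_{(1,\ldots,1)}$ be the Fermat form. Set
$$s=x_0+\cdots+x_r,\qquad f_t=F+\frac{t\,s^d}{d(d-1)},\qquad m_i=\prod_{j\ne i}x_j^e.$$
Then $M(F)=\diag(x_0^e,\ldots,x_r^e)$ and $A(F)=\diag(m_0,\ldots,m_r)$, while $M(f_t)$ is obtained by adding $ts^e$ to every entry of $M(F)$.

Let $C=\{c\in\CC^{r+1}:\sum_ic_i=0\}$. We define $E$ to be the image of the linear map
$$\Phi\colon S_d\oplus C\to S_{(r+1)e},\qquad \Phi(g,c)=\sum_im_i\,(\partial_i^2g+c_is^e).$$
Finally, let $W\subseteq S_d$ be the span of the squarefree monomials. For ternary forms $W=0$, because $d\ge4$.

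\begin{lemma}\label{lem:relations}
Let $p_0,\ldots,p_r\in S_e$ satisfy $\sum_im_ip_i=\Phi(g,c)$. Then there is $a\in C$ such that
\begin{equation}\label{eq:p}
p_i=\partial_i^2g+c_is^e-a_ix_i^e\qquad\text{for all } i.
\end{equation}
Consequently
\begin{equation}\label{eq:compatibility}
\partial_j^2p_i-\partial_i^2p_j=e(e-1)(c_i-c_j)s^{e-2}\qquad\text{for all } i\ne j.
\end{equation}
\end{lemma}

\begin{proof}
Put $q_i=\partial_i^2g+c_is^e-p_i$, so that $\sum_im_iq_i=0$. The power $x_i^e$ divides every $m_j$ with $j\ne i$ and is coprime to $m_i$. Hence it divides $q_i$, and $q_i=a_ix_i^e$ with $a_i\in\CC$. Now $\sum_im_iq_i=0$ reads $\sum_ia_i=0$. This proves \eqref{eq:p}, and \eqref{eq:compatibility} follows by differentiation.
\end{proof}

\begin{proposition}\label{prop:limit}
We have $\dim E=N-\dim W$ and $E\subseteq\lim T_{f_t}$.
\end{proposition}

\begin{proof}
Suppose $\Phi(g,c)=0$, and apply Lemma \ref{lem:relations} with all $p_i=0$. By \eqref{eq:compatibility} the $c_i$ are all equal, so $c=0$. By \eqref{eq:p} we have $\partial_i^2(g-F_a)=0$ for all $i$, that is, $g-F_a\in W$. Conversely, $\Phi(F_a+w,0)=0$ for $a\in C$ and $w\in W$. Hence $\ker\Phi\cong C\oplus W$, which gives the dimension of $E$.

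Clearly $\Phi(g,0)=\lim_{t\to0}L_{A(f_t)}(g)$. The $i$-th diagonal entry of $A(f_t)$ is $m_i+ts^e\sum_{j\ne i}m_i/x_j^e+O(t^2)$. So for $c\in C$ we have
$$L_{A(f_t)}(F_c)=\sum_ic_i\Big((x_0\cdots x_r)^e+ts^e\sum_{j\ne i}m_j\Big)+O(t^2)=-ts^e\sum_jc_jm_j+O(t^2).$$
Therefore $\Phi(0,c)=\lim_{t\to0}L_{A(f_t)}(-F_c/t)$ also lies in $\lim T_{f_t}$.
\end{proof}

The space $E$ is contained in the ideal
\begin{equation}\label{eq:I}
I=(m_0,\ldots,m_r)=\bigcap_{i<j}(x_i^e,x_j^e).
\end{equation}
The equality holds because both sides are spanned by the monomials having at most one exponent smaller than $e$.

\begin{proposition}\label{prop:unique}
Every $B\in D(E)$ is a scalar multiple of $A(F)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the entries of $B$ lie in $I$.} Let $\ell=\sum_i\lambda_ix_i$ with all $\lambda_i\ne0$. For $i\neq j$ the forms $x_i,x_j,\ell$ are part of a system of coordinates, as $r\ge2$. So $\ell$ is not a zero divisor modulo $(x_i^e,x_j^e)$, and by \eqref{eq:I} it is not a zero divisor modulo $I$. Since
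$$L_B(\ell^d)=d(d-1)\,\ell^e\sum_{i,j}\lambda_i\lambda_jb_{ij}$$
lies in $E\subseteq I$, we get $\sum_{i,j}\lambda_i\lambda_jb_{ij}\in I$. This holds for a dense set of vectors $\lambda$, and $B$ is symmetric, so every $b_{ij}$ lies in $I$. As $b_{ij}$ has the same degree as the $m_k$, we can write $b_{ij}=\sum_k\beta_{ijk}m_k$ with $\beta_{ijk}\in\CC$.

\smallskip
\emph{Step 2: $B$ is diagonal.} Since $B$ is divergence free, for every $i$ we have
$$0=\sum_j\partial_jb_{ij}=e\sum_{j}\sum_{k\ne j}\beta_{ijk}\,\frac{m_k}{x_j}.$$
The monomials $m_k/x_j$ in this sum are pairwise distinct: as $e\ge2$, the only variable with exponent $0$ is $x_k$, and the only one with exponent $e-1$ is $x_j$. Hence $\beta_{ijk}=0$ for $k\ne j$, that is, $b_{ij}\in\CC m_j$. By symmetry also $b_{ij}\in\CC m_i$. It follows that $B=\diag(\beta_0m_0,\ldots,\beta_rm_r)$ with $\beta_i\in\CC$.

\smallskip
\emph{Step 3: the $\beta_i$ are equal.} Let $u=x_0^2x_1^e$. The form $L_B(u)=\sum_im_i\beta_i\partial_i^2u$ lies in $E$, so it equals $\Phi(g,c)$ for some $g$ and $c$. By \eqref{eq:compatibility},
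$$(\beta_i-\beta_j)\,\partial_i^2\partial_j^2u=e(e-1)(c_i-c_j)s^{e-2}\qquad\text{for all }i\ne j.$$
Since $\partial_2u=0$, the pairs $(i,j)=(0,2)$ and $(1,2)$ give $c_0=c_2=c_1$. Since $\partial_0^2\partial_1^2u\ne0$, the pair $(0,1)$ then gives $\beta_0=\beta_1$. Permuting the variables, we see that all the $\beta_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
For $r=2$ we have $W=0$. By Propositions \ref{prop:limit} and \ref{prop:unique}, the space $E$ satisfies the hypotheses of Theorem \ref{thm:criterion}.
\end{proof}

\section{The Hessian map for forms in more variables}\label{sec:more}

Let now $r\ge3$. If $d\le r+1$ then $W\neq0$, and $E$ has to be enlarged. For $i\ne j$ set $m_{ij}=\prod_{k\ne i,j}x_k^e$. The $(i,j)$ entry of $A(f_t)$ is $-ts^em_{ij}+O(t^2)$. For $w\in W$ all the derivatives $\partial_i^2w$ vanish, so
\begin{equation}\label{eq:R}
L_{A(f_t)}(w)=-2t\,R(w)+O(t^2),\qquad\text{where } R(w)=s^e\sum_{i<j}m_{ij}\,\partial_i\partial_jw.
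\end{equation}

\begin{lemma}\label{lem:squarefree}
Let $\ell$ be a linear form whose coefficients are nonzero and pairwise distinct. If $w\in W$ and $R(w)\in I+(\ell^e)$, then $w=0$.
\end{lemma}

\begin{proof}
Fix $i<j$. The ideal $Q=(x_i^e,x_j^e,\ell^e)$ contains $I+(\ell^e)$ and every $m_{i'j'}$ with $\{i',j'\}\ne\{i,j\}$. Hence $s^em_{ij}\,\partial_i\partial_jw\in Q$.

There are at least two variables besides $x_i$ and $x_j$. By the choice of $\ell$, neither $s$ nor any $x_k$ with $k\ne i,j$ lies in the span of $x_i,x_j,\ell$. So none of these linear forms is a zero divisor modulo $Q$, and $\partial_i\partial_jw\in Q$. Comparing degrees,
$$\partial_i\partial_jw=\alpha x_i^e+\beta x_j^e+\gamma\ell^e\qquad\text{with }\alpha,\beta,\gamma\in\CC.$$
The left side is a combination of squarefree monomials of degree $e\ge2$, so it contains no pure power. The coefficient of $x_k^e$ for some $k\ne i,j$ gives $\gamma=0$, and then $\alpha=\beta=0$. Thus all second derivatives of $w$ vanish, and $w=0$.
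\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:ternary} we may assume $r\ge3$. Set $E'=E+R(W)$. By Proposition \ref{prop:limit} and \eqref{eq:R}, we have $E'\subseteq\lim T_{f_t}$. Since $E\subseteq I$, Lemma \ref{lem:squarefree} shows that $R(w)\in E$ only for $w=0$. Hence $\dim E'=\dim E+\dim W=N$.

Let $B\in D(E')$, let $\ell$ be as in Lemma \ref{lem:squarefree}, and write $L_B(\ell^d)=v+R(w)$ with $v\in E$ and $w\in W$. The left side is divisible by $\ell^e$, so the lemma gives $w=0$, that is, $L_B(\ell^d)\in E$. The admissible $\ell$ are dense in $S_1$, so their $d$-th powers span $S_d$, and $B\in D(E)$. Proposition \ref{prop:unique} now gives $\dim D(E')\le1$, and Theorem \ref{thm:criterion} applies to $E'$.
\end{proof}

\end{document}
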